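\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Time-Optimal APSP and Matrix Multiplication\\
in Classes of Bounded Symmetric Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{symmetric difference} at most $d$ if each of its induced
subgraphs with more than one vertex has two vertices whose neighborhoods differ
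in at most $d$ places. Bounded symmetric difference is strictly more general
than linear neighborhood complexity, and than its relaxation, bounded versatile
symmetric difference.

For every fixed $d$, we give deterministic $\Oh(n^2)$-time algorithms that take
an $n$-vertex graph of symmetric difference at most $d$, with no witness, and
\begin{itemize}
\item solve \textsc{All-Pairs Shortest Paths};
\item preprocess its adjacency matrix so that the product with any vector takes
$\Oh(n)$ time, and hence the product with any $n\times n$ matrix takes
$\Oh(n^2)$ time.
\end{itemize}
This extends the main results of [Bonnet, Duron, Pilipczuk, Soko\l{}owski,
Toru\'nczyk '26]. Our method also settles the symmetric-difference case of a
question of [Bonnet, Geniet, Kim, Moon '26].

For linear neighborhood complexity, we compute an sd-degeneracy sequence of
constant width in deterministic $\Oh(n+m)$ time, where $m$ is the number of
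edges. Previous algorithms were quadratic or randomized. In the same time we
detect triangles and find a Welzl order with $\Oh(\log n)$ intervals per
neighborhood.
\end{abstract}

\section{Introduction}

Many dense graphs from structured classes can be taken apart by repeatedly
deleting a vertex that has almost the same neighborhood as another one. The
record of this process is an \emph{sd-degeneracy sequence}, and its
\emph{width} is the largest difference met along the way~\cite{BDSZ}. A sequence
of constant width can be converted into a \emph{signed tree model} and then into
an \emph{interval biclique partition}, both of linear size~\cite{BDSZ,BGKM}. On
the latter, a matrix-vector product~\cite{BGKM} or a breadth-first
search~\cite{BDPST} takes $\Oh(n)$ time, however many edges the graph has. The
remaining difficulty is to find the sequence.

Bonnet, Duron, Pilipczuk, Soko\l{}owski, and Toru\'nczyk~\cite{BDPST} overcame
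it in classes of \emph{linear neighborhood complexity}, which include those of
bounded expansion, twin-width, merge-width, or flip-width. They find a sequence
of constant width in deterministic $\Oh(n^2)$ time, or in expected $\Oh(n+m)$
time. This yields $\Oh(n^2)$-time algorithms for \textsc{All-Pairs Shortest
Paths} (APSP) and matrix multiplication, removing polylogarithmic factors
from~\cite{ABM,BGKM,CMY,KLO}. Their deterministic algorithm needs only
\emph{bounded versatile symmetric difference}: every induced subgraph must have
linearly many disjoint pairs of near-twins. Vertices can then be deleted in
large batches, and each batch can be computed from scratch.

Sequences of constant width exist without versatility. A hereditary class admits
them exactly when it has \emph{bounded symmetric difference}~\cite{AAL}, which
asks for a single pair of near-twins in each induced subgraph. In this
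generality, Bonnet, Geniet, Kim, and Moon~\cite{BGKM} find with high probability
a sequence of width $\Oh(n^{1/3}\log n)$, and solve APSP in
$\Oh(n^{7/3}\log^2 n)$ time; their algorithm tolerates symmetric difference
$\Oh(n^{1/3})$. Seidel's algorithm for general graphs~\cite{Seidel} takes
$n^{\omega+o(1)}$ time, and a recent preprint gives
$\omega\le 9/4$~\cite{OpenAI}. Question~1 of~\cite{BGKM} asks, among other
cases, whether bounded symmetric difference allows a linear-size signed tree
model to be found in $\Oh(n^2\log n)$ time.

\subsection{Our results}

We first remove the versatility assumption.

\begin{theorem}\label{thm:main}
For every integer $d\ge1$ there are $\eps>0$ and a deterministic algorithm with
the following guarantee. On a graph with $n$ vertices, $m$ edges, and symmetric
difference at most $d$, it returns an sd-degeneracy sequence of width at most
$2d$ in time $\Oh_d(m+n^{2-\eps})$, and so in time $\Oh_d(n^2)$.
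\end{theorem}

Together with Lemma~\ref{lem:known}(a), this answers the above case of
\cite[Question~1]{BGKM} positively. It also extends
\cite[Theorems~6 and~7]{BDPST} to every hereditary class of bounded
sd-degeneracy.

\begin{theorem}\label{thm:apsp}
On unweighted $n$-vertex graphs of symmetric difference at most $d$, APSP has a
deterministic $\Oh_d(n^2)$-time algorithm.
\end{theorem}

\begin{theorem}\label{thm:mm}
An adjacency matrix $M$ of an $n$-vertex graph of symmetric difference at most
$d$ can be preprocessed in deterministic $\Oh_d(n^2)$ time so that each product
of $M$ with a vector over an abelian group takes $\Oh_d(n)$ time and group
operations. Thus $M$ can be multiplied with an arbitrary $n\times n$ matrix in
$\Oh_d(n^2)$ time.
\end{theorem}

The size of the output makes both quadratic bounds optimal. The extension is
strict: Appendix~\ref{app} gives graphs of symmetric difference at most~2 in
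which almost no vertex has a near-twin. It also gives such graphs in which every
spanning tree on the rows of $M$ has Hamming weight $\Omega(n^{3/2})$, so the
spanning-tree method of~\cite{BL,ABM,KLO} does not reach these bounds either. On
the other hand, under the OMv conjecture, Theorem~\ref{thm:mm} does not extend
to all matrices of VC density~2~\cite{AASW}.

To prove Theorem~\ref{thm:main} we must discover near-twins as deletions create
them. We compare vertices on polylogarithmically many fixed vertex subsets,
following the bit-sampling idea of locality-sensitive hashing~\cite{IM,Pagh}.
Near-twins collide on many of these subsets. Collisions in small buckets can be
listed, but those in big buckets are too numerous. The main new step is
Claim~\ref{clm:heavy}: among the vertices that often land in big buckets,
\emph{any} moderately large set already contains a pair of near-twins.

Our second algorithm combines the determinism of \cite[Theorem~1]{BDPST} with
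the running time of \cite[Theorem~2]{BDPST}. Below, $\pi_G(k)$ is the largest
number of neighborhood traces on a set of at most $k$ vertices.

\begin{theorem}\label{thm:linear}
Fix $c,\rho\ge1$. If $\pi_G(k)\le ck^\rho$ for all $k\ge1$, an sd-degeneracy
sequence of $G$ can be found in deterministic $\Oh(n+m)$ time. Its width is
$\Oh(c\log(2c))$ if $\rho=1$, and $\Oh_{c,\rho}(n^{1-1/\rho}\log n)$ if
$\rho>1$.
\end{theorem}

For $\rho>1$ our width exceeds that of~\cite{BDPST} by a logarithmic factor,
while the deterministic time drops from $\Oh(n^{3-1/\rho})$ to linear. The proof
replaces random sampling and Haussler's packing lemma~\cite{Haussler} by one
greedy pass of partition refinement. The same pass produces optimal Welzl
orders~\cite{Welzl}.

\begin{theorem}\label{thm:welzl}
In a class of linear neighborhood complexity, deterministic $\Oh(n+m)$ time
suffices to order the vertices so that each neighborhood consists of
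$\Oh(\log n)$ intervals.
\end{theorem}

Dreier and Kuske~\cite{DK} obtain such an order in expected $\Oh((n+m)\log n)$
time. Cographs may require $\Omega(\log n)$ intervals~\cite{CG}. Finally, we
derandomize \cite[Theorem~8]{BDPST} and extend the quadratic algorithm of
\cite[Theorem~9]{BDPST}.

\begin{theorem}\label{thm:cliques}
There are deterministic algorithms that find, if one exists, a triangle in
$\Oh(n+m)$ time in classes of linear neighborhood complexity, and a $K_4$ in
$\Oh(n^2)$ time in classes of bounded symmetric difference.
\end{theorem}

We have not optimized the dependence on $d$ in Theorem~\ref{thm:main}, and it is
large. Linear time for bounded symmetric difference remains open, as does
quadratic time for non-hereditary classes of bounded sd-degeneracy.

\section{Preliminaries}

We work on a word RAM with $\Theta(\log n)$-bit words, and logarithms are
binary. Graphs are simple and undirected, have vertex set
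$[n]=\{1,\dots,n\}$ with $n\ge2$, and are given by adjacency lists. The symbols
$N(v)$ and $\deg v$ always refer to the input graph $G$. Dictionaries are
balanced search trees.

\subsection{Traces and neighborhood complexity}

The \emph{trace} of a vertex $v$ on a set $X$ is $N(v)\cap X$. Grouping vertices
by their traces on $X$ gives the \emph{$X$-classes}. Thus $\pi_G(k)$ is the
maximum number of $X$-classes over $|X|\le k$. A class of graphs has
\emph{linear neighborhood complexity} if some $c$ satisfies $\pi_G(k)\le ck$ for
all its members $G$ and all $k\ge1$.

To \emph{refine} a partition by a set $Y$ is to split each part into its
elements inside and outside $Y$. This takes $\Oh(1+|Y|)$ time, by moving the
elements of $Y$~\cite{PT}. If the moves are recorded, refinements can be undone
in reverse order at the same cost.

\subsection{Symmetric difference and sd-degeneracy}

For $u,v\in[n]$ and $X\subseteq[n]$, put
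\[
\sd_X(u,v):=|(N(u)\triangle N(v))\cap X|.
\]
This number cannot grow when $X$ shrinks. The \emph{symmetric difference}
$\sd(G)$ is the least $d$ such that every $W\subseteq[n]$ with $|W|\ge2$
contains distinct $u,v$ with $\sd_W(u,v)\le d$. An \emph{sd-degeneracy sequence}
is a list $(u_i,v_i)_{i<n}$ such that $u_i,v_i$ are distinct vertices of
$W_i:=[n]\setminus\{u_1,\dots,u_{i-1}\}$. Its \emph{width} is
$\max_i\sd_{W_i}(u_i,v_i)$. Greedy deletion gives a sequence of width at most
$\sd(G)$. Conversely, if all induced subgraphs have sequences of width at most
$d$, their first pairs show that $\sd(G)\le d$.

The next fact follows from a standard counting argument.

\begin{lemma}\label{lem:vc}
For every $d$ there is an integer $h\ge1$ such that $\sd(G)\le d$ implies
$\pi_G(k)\le(k+1)^h$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Suppose that all subsets of some set $X$ of size $r\ge4$ are traces. At least
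$2^r-r$ of them are traces of vertices outside $X$. Label $X$ by $1,\dots,r$,
choose an ordered list of $r$ distinct such traces, and label vertices outside
$X$ realizing them by $r+1,\dots,2r$. We obtain at least
$(2^r-2r)^r\ge2^{r(r-1)}$ distinct graphs on $[2r]$, each with an sd-degeneracy
sequence of width at most $d$.

Such a graph can be rebuilt, by reinserting vertices in reverse order, from the
pairs $(u_i,v_i)$ and the corresponding differences of size at most $d$. So
there are at most $(2r+1)^{2r(d+2)}$ of them. Hence
$r-1\le2(d+2)\log(2r+1)$, which bounds $r$ in terms of $d$. The Sauer--Shelah
lemma~\cite{Sauer,Shelah} finishes the proof.
\end{proof}

\subsection{Interval biclique partitions}

An \emph{interval biclique partition} consists of a vertex order and a partition
of the edges into bicliques whose sides are intervals. We use the following
deterministic algorithms as black boxes. Signed tree models play no other role
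here, and we refer to~\cite{BDSZ} for their definition.

\begin{lemma}\label{lem:known}\leavevmode
\begin{enumerate}
\item[(a)] {\rm(\cite{BDSZ,BGKM}; see \cite[Lemmas~11 and~13]{BDPST}.)}
A sequence of width at most $w$, where $w\ge1$, yields a signed tree model with
$\Oh(wn)$ transversal pairs in $\Oh(wn+m)$ time, and an interval biclique
partition with $\Oh(wn)$ bicliques in $\Oh(wn\log n+m)$ time.
\item[(b)] {\rm(\cite[Theorem~5]{BDPST}.)}
From an interval biclique partition with $b$ bicliques, a shortest-path tree
with any given root can be computed in $\Oh(n+b)$ time.
\item[(c)] {\rm(\cite{BGKM}; see \cite[Lemma~14]{BDPST}.)}
From such a partition, the product of the adjacency matrix with a vector over an
abelian group can be computed with $\Oh(n+b)$ time and group operations.
\end{enumerate}
\end{lemma}

\section{Finding an sd-degeneracy sequence without versatility}

The proof of Theorem~\ref{thm:main} uses two tools. The first is a small almost
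$k$-wise independent family of sets, in the sense of Naor and Naor~\cite{NN}. We
include a construction for completeness.

\begin{lemma}\label{lem:tests}
Fix an integer $k\ge2$ and $0<\eta<1$. In time $\Oh_{k,\eta}(n\log^{k+3}n)$ one
can list sets $T_1,\dots,T_L\subseteq[n]$, with $L=\Oh_{k,\eta}(\log^{k+1}n)$,
such that the following holds. For every $Z\subseteq[n]$ with $|Z|\le k$ and
every $\mathcal E\subseteq2^Z$, the fraction of indices $j$ with
$T_j\cap Z\in\mathcal E$ is within $\eta$ of $|\mathcal E|/2^{|Z|}$.
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor\log n\rfloor+1$, and let $q$ be the least prime that is at
least $k^2\ell/\eta$. For $x\in[n]$, let $f_x$ be the polynomial over
$\mathbb F_q=\{0,\dots,q-1\}$ whose $\ell$ coefficients are the binary digits of
$x$. For each $a\in\mathbb F_q$ and each polynomial $g$ of degree less than $k$,
list the set
\[
\{x\in[n]: g(f_x(a))\text{ is even}\}.
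\]
This gives $L=q^{k+1}$ sets, in the stated time.

Choose $a$ and $g$ uniformly. The values $f_x(a)$ for $x\in Z$ are distinct,
except with probability at most $\binom k2\ell/q\le\eta/2$. For a fixed $a$ that
makes them distinct, the values $g(f_x(a))$ are independent and uniform, so each
is even with probability $\frac12+\frac1{2q}$. Their parities are then within
total variation distance $k/(2q)\le\eta/2$ of uniform.
\end{proof}

The second tool follows the $(T_j\cap W)$-classes as the set $W$ of surviving
vertices shrinks. Deleted vertices stay in these classes, so classes can only
merge. We prove the lemma in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:ds}
Fix an integer $h\ge1$, and put $s:=\lceil n^{1/(2h+2)}\rceil$. Suppose that
$\pi_G(k)\le(k+1)^h$ for all $k$, and that sets $T_1,\dots,T_L\subseteq[n]$ are
given, with $L\ge1$. Let $W$ start as $[n]$ and lose one vertex at a time,
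chosen online. Let $\Pp_j$ be the partition of $[n]$ into $(T_j\cap W)$-classes.
There is a deterministic data structure that
\begin{enumerate}
\item[(i)] stores each $\Pp_j$ as lists with their sizes, builds it from
singletons and updates it by merging two lists at a time, and announces each
merge before performing it;
\item[(ii)] returns $\sd_W(u,v)$ for any $u,v$ in time $\Oh(n/s)$.
\end{enumerate}
Apart from the queries in (ii), its total time is
$\Oh_h\bigl(m+L(n^2/s)\log^3n\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h$ from Lemma~\ref{lem:vc}, and set
\[
\eta:=2^{-d-5},\qquad \beta:=2d+5,\qquad k:=(d+1)(\beta+1),\qquad
\delta:=\frac1{8h(h+1)(h+d)}.
\]
Compute $T_1,\dots,T_L$ by Lemma~\ref{lem:tests} with parameters $k$ and $\eta$,
and start the data structure of Lemma~\ref{lem:ds}. Put
\[
\lambda:=\eta L,\qquad K:=\lceil n^\delta\rceil,\qquad
Q:=2\beta(KL+1)^h,\qquad P:=(Q+1)^{h+d}.
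\]
The next two claims hold for every set $W$, so the deletions may depend on the
sets $T_j$.

\begin{claim}\label{clm:gap}
If $\sd_W(u,v)\le d$, then $u$ and $v$ share a class in at least $31\lambda$ of
the partitions $\Pp_j$. If $\sd_W(u,v)>2d$, they do so in at most $9\lambda$ of
them.
\end{claim}

\begin{claimproof}
They share a class of $\Pp_j$ exactly when $T_j$ misses
$Z:=(N(u)\triangle N(v))\cap W$. If $|Z|\le d$, this happens for a fraction at
least $2^{-d}-\eta=31\eta$ of the indices. If $|Z|>2d$, apply
Lemma~\ref{lem:tests} to $2d+1$ elements of $Z$. As $d\ge1$, the fraction is at
most $2^{-2d-1}+\eta\le9\eta$.
\end{claimproof}

Call a class \emph{big} if it has more than $n/K$ vertices, and \emph{small}
otherwise. Singletons are small, and each $\Pp_j$ has at most $K$ big classes.
Call a vertex \emph{heavy} if its class is big in more than $18\lambda$ of the
partitions. A heavy vertex stays heavy.

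\begin{claim}\label{clm:heavy}
Any $P+1$ heavy vertices include two distinct vertices $u,v$ with
$\sd_W(u,v)\le2d$.
\end{claim}

\begin{claimproof}
Form a set $R$ by taking one vertex from each big class of each partition, so
$|R|\le KL$. Partition $W$ according to traces on $R$, and then break every part
with fewer than $2\beta$ vertices into singletons. Call the resulting sets
\emph{cells}. By Lemma~\ref{lem:vc} there are at most $Q$ cells. Each vertex of
$R$ is adjacent to all or none of each cell.

The \emph{core} of a vertex $u$ is the union of the cells in which more than
half of the vertices are neighbors of $u$. An \emph{error} of $u$ is a vertex on
which its core and $N(u)\cap W$ differ. Errors occupy at most half of any cell.
In particular they occur only in cells of size at least $2\beta$.

We show that a heavy vertex has at most $d$ errors. Suppose that $u$ has
distinct errors $x_0,\dots,x_d$. For each $i$, choose a set $Y_i$ of $\beta$
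non-errors in the cell of $x_i$. If $T_j$ contains $x_i$ and some $y\in Y_i$,
then $u$ is adjacent to exactly one of $x_i,y$, whereas no vertex of $R$ is. In
that case the class of $u$ in $\Pp_j$ avoids $R$, and so it is small. Hence,
whenever this class is big, $T_j$ misses $\{x_0,\dots,x_d\}$ or misses one of
the sets $Y_i$. This event depends on at most $k$ vertices. For a uniformly
random subset, its probability is at most
\[
2^{-d-1}+(d+1)2^{-\beta}\le16\eta+\eta.
\]
By Lemma~\ref{lem:tests} it holds for at most $18\lambda$ indices $j$, so $u$ is
not heavy.

Now let $Y$ contain one vertex of each cell. A core is determined by its
intersection with $Y$. For a heavy vertex $u$, this intersection differs from
$N(u)\cap Y$ in at most $d$ elements. Heavy vertices therefore have at most
$\pi_G(Q)(Q+1)^d\le P$ different cores. Two of the given vertices have the same
core, and they can differ in $W$ only on their at most $2d$ errors.
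\end{claimproof}

\step{Algorithm.}
We keep a counter for each vertex and for each unordered pair, all initially
zero. Nonzero pair counters are stored in a dictionary. Whenever classes $C,C'$
are about to merge, including during initialization, we do the following.
\begin{itemize}
\item If $C\cup C'$ is small, increment the counter of every pair $\{u,v\}$ with
$u\in C$ and $v\in C'$. When a pair's counter first exceeds $9\lambda$, declare
the pair \emph{ready} and put it in a queue.
\item If $C\cup C'$ is big, then for each of $C,C'$ that is small, increment the
counters of its vertices.
\end{itemize}
A vertex counter equals the number of big classes containing that vertex. We can
thus maintain a doubly linked list of the heavy vertices of $W$.

While $|W|\ge2$, select a pair as follows.
\begin{enumerate}
\item Pop pairs from the queue until one lies within $W$, and select it.
\item If there is none, let $H$ consist of $P+1$ heavy vertices of $W$, or of all
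of them if there are fewer. Query $\sd_W$ on all pairs in $H$, and select a pair
with value at most $2d$.
\end{enumerate}
Append the selected pair $(u,v)$ to the output, delete $u$ from $W$, and process
the resulting merges.

\step{Correctness.}
A pair counter is incremented at most once per partition, and the pair shares a
class of that partition from then on. By Claim~\ref{clm:gap}, every ready pair
therefore satisfies $\sd_W(u,v)\le2d$. So the width is at most $2d$, provided
that Step~2 always finds a pair.

If $|H|=P+1$, it does so by Claim~\ref{clm:heavy}. Otherwise $H$ contains all
heavy vertices of $W$. Since $\sd(G)\le d$, there are distinct $u,v\in W$ with
$\sd_W(u,v)\le d$. This pair is not ready, because a pair leaves the queue only
if one of its vertices has been deleted or is about to be. If $u,v$ now share a
small class of $\Pp_j$, the merge that joined them produced a subset of that
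class, and so incremented their counter. They thus share a small class in at
most $9\lambda$ partitions. By Claim~\ref{clm:gap}, they share a big class in at
least $31\lambda-9\lambda>18\lambda$ partitions. Both are heavy, so both lie in
$H$, and Step~2 succeeds.

\step{Time.}
Fix a partition and a vertex $u$. All vertices counted together with $u$ in this
partition lie in the last small class that contained $u$, so there are at most
$n/K$ of them. Pair counters and the queue thus cost $\Oh(L(n^2/K)\log n)$ in
total. Vertex counters cost $\Oh(Ln)$.

Step~2 costs $\Oh(P^2n/s)$ per deletion. By the choice of $\delta$,
\[
P^2=\Oh_d\bigl((KL)^{2h(h+d)}\bigr)=\Oh_d\bigl(\sqrt s\,L^{2h(h+d)}\bigr),
\qquad\text{and}\qquad \sqrt s\ge n^\delta.
\]
Adding the costs of Lemmas~\ref{lem:tests} and~\ref{lem:ds}, the total is
$\Oh_d(m+n^{2-\delta}\log^{\Oh_d(1)}n)$. We take $\eps:=\delta/2$.
\end{proof}

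\subsection{Maintaining the classes under deletions}\label{sec:ds}

We combine three familiar devices: tabulating the few traces on a short block
(see, e.g., \cite{AASW}), relabeling the smaller side of a merge as in
congruence closure~\cite{DST}, and naming subwords~\cite{KMR}.

\begin{proof}[Proof of Lemma~\ref{lem:ds}]
Split $[n]$ into $p=\Oh(n/s)$ blocks $I_1,\dots,I_p$ of size at most $s$. The
\emph{patterns} of a block are the traces on it. Each block has at most
$\sigma:=(s+1)^h$ patterns, and
\[
\sigma^2s=\Oh_h(s^{2h+1})=\Oh_h(n/s).
\]
For each block $I_i$, refine the trivial partition of $[n]$ by the sets $N(x)$,
$x\in I_i$. This gives the pattern of each vertex and the list of vertices with
each pattern. A second scan of these neighborhoods writes each pattern as a bit
vector. All blocks together take $\Oh_h(m+n^2/s)$ time.

\step{Queries.}
For each block and each two of its patterns, store the number of vertices of $W$
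on which they differ. A deletion affects one table, which we recompute in
$\Oh(\sigma^2s)=\Oh_h(n/s)$ time. To obtain $\sd_W(u,v)$, add up one entry per
block.

\step{Words.}
Fix $j$. In each block, group the patterns by their intersections with
$T_j\cap W$, and give the groups distinct labels. After a deletion, recompute
the groups of the affected block in $\Oh(\sigma^2s)$ time. Each new group is a
union of old ones, and it inherits the label of an old one with the most
patterns. A pattern changes label only when its group at least doubles, hence at
most $\log\sigma$ times.

Assign to each vertex the word of length $p$ formed by the labels of its
patterns. Two vertices share a class of $\Pp_j$ exactly when their words are
equal. When a pattern changes label, we update the corresponding letter for all
vertices on its list. There are at most $np\log\sigma$ letter changes in total.

\step{Names.}
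Fix a balanced binary tree whose leaves are the $p$ positions. Each vertex has a
\emph{name} at each node. At a leaf, the name is its letter. At an internal
node, the name is looked up in a dictionary under the key (node, name at the
left child, name at the right child). A key seen for the first time receives a
fresh integer, and no entry is ever erased. By induction, two vertices have the
same name at a node exactly when their words agree on the leaves below it.
Initialization takes $\Oh(np\log n)$ time, and a letter change takes
$\Oh(\log^2n)$ time along one path to the root.

\step{Merges.}
A second dictionary maps each root name to a doubly linked list of the vertices
bearing it. Upon a deletion, remove from these lists all vertices whose words
change, apply all letter changes, and reinsert those vertices one at a time. If
a vertex enters a nonempty list, merge its class with the class of one vertex of
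that list, unless the two classes coincide. At initialization, insert all
vertices in this way, starting from singleton classes.

Vertices whose words were equal before a deletion still have equal words after
it, so no merge joins vertices with different words. Conversely, the unchanged
vertices of a list already share a class, and every reinserted vertex joins that
list's class. So we obtain exactly $\Pp_j$. Moving the smaller class into the
larger makes all merges cost $\Oh(n\log n)$.

The time spent on one index $j$ is
$\Oh_h(n\sigma^2s+np\log^3n)=\Oh_h((n^2/s)\log^3n)$, as required.
\end{proof}

\section{Consequences for APSP and matrix multiplication}

\begin{proof}[Proof of Theorems~\ref{thm:apsp} and~\ref{thm:mm}]
We may assume $d\ge1$. An adjacency matrix can be turned into adjacency lists in
$\Oh(n^2)$ time. Theorem~\ref{thm:main} and Lemma~\ref{lem:known}(a) then give
an interval biclique partition with $\Oh(dn)$ bicliques in $\Oh_d(n^2)$ time.
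For APSP, run Lemma~\ref{lem:known}(b) from each of the $n$ roots and read the
distances off the trees. For a product with a vector, use
Lemma~\ref{lem:known}(c). For a product with a matrix, use it on each column.
\end{proof}

\section{Finding an sd-degeneracy sequence in deterministic linear time}

Throughout this section, $\pi_G(k)\le ck^\rho$ for all $k\ge1$. Write
$H_t:=1+\frac12+\dots+\frac1t$, and fix a positive integer $t$ with
\begin{equation}\label{eq:t}
t/H_t\ge(2c)^{1/\rho}\,n^{1-1/\rho}.
\end{equation}
We can take $t=\Oh(c\log(2c))$ if $\rho=1$, and
$t=\Oh_{c,\rho}(n^{1-1/\rho}\log n)$ in general. Scratch arrays of length $n$
are allocated once and cleaned after each use.

Like~\cite{BDPST,DK}, we pair up vertices with equal traces on a set $S$. They
draw $S$ at random, while we choose it greedily.

\begin{lemma}\label{lem:sweep}
Given $U,X\subseteq[n]$ with $|U|\ge2$, one can find at least $|U|/8$ disjoint
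pairs $u,v\in U$, each with $\sd_X(u,v)\le8t|X|/|U|$, in deterministic time
$\Oh(|U|+|X|+\sum_{u\in U}\deg u)$.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and the partition $\Pp=\{U\}$. Examine each $x\in X$
once, in any order, and compute
\[
e(x):=\sum_{C\in\Pp}\min\{|C\cap N(x)|,\,|C\setminus N(x)|\}.
\]
If $e(x)\ge t$, add $x$ to $S$ and refine $\Pp$ by $N(x)\cap U$. At the end,
pair up the vertices within each part, leaving at most one per part unpaired.
Return the pairs that satisfy the required bound.

\begin{claim}
We have $|S|\le|U|H_t/t$.
\end{claim}

\begin{claimproof}
When a part splits into two nonempty sets, call the smaller of their
cardinalities the \emph{size} of the split. Fix $j\ge1$. We show by induction
that a part $C$ and its descendants undergo at most $\max\{0,|C|/j-1\}$ splits
of size at least $j$. This is clear if $C$ never splits. Suppose it splits into
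sets of cardinalities $a\le b$. If $a\ge j$, the count is at most
$1+(a/j-1)+(b/j-1)=|C|/j-1$. If $a<j$, only the larger set can contribute, and
induction applies to it.

Thus at most $|U|/j$ splits have size at least $j$, and
\[
\sum_{\text{splits}}\min\{\text{size},t\}
=\sum_{j=1}^t\#\{\text{splits of size at least }j\}\le|U|H_t.
\]
The splits caused by one $x\in S$ have total size $e(x)\ge t$, so they
contribute at least $t$ to the left side.
\end{claimproof}

\step{Correctness.}
By the claim and~\eqref{eq:t}, $|S|\le(|U|/(2c))^{1/\rho}$. The final parts
correspond to distinct traces on $S$, so there are at most
$\max\{1,c|S|^\rho\}\le|U|/2$ of them. We therefore form at least $|U|/4$ pairs.

Say that $x$ \emph{separates} a pair if it is adjacent to exactly one of its
vertices. No $x\in S$ separates any of our pairs. Let $x\in X\setminus S$. Each
pair lay within a single part when $x$ was examined, and a pair separated by $x$
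has one vertex on each side of that part. As the pairs are disjoint, $x$
separates at most $e(x)<t$ of them. The sum of $\sd_X$ over all pairs is thus at
most $t|X|$. At most $|U|/8$ pairs exceed the bound $8t|X|/|U|$, and at least
$|U|/8$ remain.

\step{Time.}
One scan of the adjacency lists of $U$ produces all the lists $N(x)\cap U$. Only
parts meeting $N(x)$ contribute to $e(x)$. Keeping the sizes of the parts, we
can therefore examine $x$ in $\Oh(1+|N(x)\cap U|)$ time. Checking a pair $u,v$
takes $\Oh(1+\deg u+\deg v)$ time, and the pairs are disjoint.
\end{proof}

We apply the lemma in rounds to the half of the vertices with lower degrees, an
idea taken from \cite[Section~6]{BDPST}. Renumber the vertices by bucket sort so
that $\deg1\ge\dots\ge\deg n$, and let $B_1:=[n]$. As long as
$n_i:=|B_i|\ge3$, \emph{round $i$} does the following. It lets $U_i$ be the last
$\lceil n_i/2\rceil$ vertices of $B_i$, and applies Lemma~\ref{lem:sweep} to
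$U_i$ and a set $X_i$ specified later. It then obtains $B_{i+1}$ by deleting one
vertex from each returned pair.

\begin{lemma}\label{lem:rounds}
There are $\Oh(\log n)$ rounds, and $B_i\setminus U_i=[\lfloor n_i/2\rfloor]$ in
each. Moreover, $\sum_in_i\le16n$ and $\sum_i\sum_{u\in U_i}\deg u\le64m$.
\end{lemma}

\begin{proof}
We have $n_i-n_{i+1}\ge|U_i|/8\ge n_i/16$. This bounds both the number of rounds
and $\sum_in_i$. The identity follows by induction, since $B_{i+1}$ contains
$[\lfloor n_i/2\rfloor]\supseteq[\lfloor n_{i+1}/2\rfloor]$. By the identity,
$\deg u\le\deg\lceil j/2\rceil$ for all $u\in U_i$ and $j\in[n_i]$. Since
$|U_i|\le16(n_i-n_{i+1})$, we get
\[
\sum_{u\in U_i}\deg u\le16\sum_{j=n_{i+1}+1}^{n_i}\deg\lceil j/2\rceil.
\]
Summing over $i$ gives at most $32\sum_v\deg v=64m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $X_i:=B_i$, and output the pairs of each round with the deleted vertex
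first. They are disjoint and satisfy $\sd_{B_i}(u,v)\le16t$. Earlier deletions
in the same round preserve this bound. If two vertices remain at the end, output
them as the last pair. The width is at most $16t$. Keeping $B_i$ as a sorted
list, the time is $\Oh(n+m)$ by Lemmas~\ref{lem:sweep} and~\ref{lem:rounds}.
\end{proof}

\subsection{Welzl orders}

We follow the scheme of Dreier and Kuske~\cite{DK}, which alternately discards
near-twins among the neighborhoods and exact twins among the vertices to be
ordered.

\begin{proof}[Proof of Theorem~\ref{thm:welzl}]
Here $\rho=1$. Let $X_1:=[n]$. After round $i$, partition $X_i$ according to
traces on $B_{i+1}$, and let $X_{i+1}$ contain one representative of each part.
Then $|X_i|\le cn_i$ for all $i$, so the pairs of round $i$ satisfy
$\sd_{X_i}(u,v)\le16ct$.

The final set $X_r$ has at most four vertices, because $|B_r|\le2$. Order it
arbitrarily. Going backwards, turn the order on $X_{i+1}$ into an order on $X_i$
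by replacing each representative with its part, listed consecutively.

\step{Correctness.}
Let $\kappa_i$ be the maximum, over $u\in B_i$, of the number of consecutive
pairs of $X_i$ separated by $u$. Then $\kappa_r\le3$. For $u\in B_{i+1}$, this
number is the same on $X_i$ as on $X_{i+1}$, because $u$ is adjacent to all or
none of each part. A vertex of $B_i\setminus B_{i+1}$ differs from its partner
in $B_{i+1}$ on at most $16ct$ vertices of $X_i$, each lying in at most two
consecutive pairs. Hence $\kappa_i\le\kappa_{i+1}+32ct$, and
$\kappa_1=\Oh_c(\log n)$. Each neighborhood consists of at most $\kappa_1+1$
intervals.

\step{Time.}
The rounds take $\Oh(cn+m)$ time, so it remains to compute the parts. By
Lemma~\ref{lem:rounds},
\[
B_{i+1}=[\lfloor n_i/2\rfloor]\cup(U_i\cap B_{i+1}).
\]
Before the first round, refine the trivial partition of $[n]$ by
$N(1),\dots,N(\lfloor n/2\rfloor)$ in this order. In round $i$, undo refinements
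until only the first $\lfloor n_i/2\rfloor$ remain. All of this takes $\Oh(n+m)$
time, and it tells us the $[\lfloor n_i/2\rfloor]$-class of any vertex in
constant time. Group $X_i$ by these classes in $\Oh(|X_i|)$ time, and refine the
result by $N(u)\cap X_i$ for each $u\in U_i\cap B_{i+1}$. By
Lemma~\ref{lem:rounds}, the total is again $\Oh(cn+m)$.
\end{proof}

\section{Finding small cliques}

We use the search strategy of \cite[Section~7]{BDPST}, with our sequences and
without hashing.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Compute a sequence $(u_i,v_i)_{i<n}$ of constant width $w$, using
Theorem~\ref{thm:linear} for triangles and Theorem~\ref{thm:main} for $K_4$. The
sets $D_i:=(N(u_i)\setminus N(v_i))\cap W_i$ have size at most $w$.

If $G$ contains $K_r$ with $r\ge2$, then some copy contains $u_i$ and a vertex
of $D_i$, for some $i$. Indeed, take the last $i$ for which $G[W_i]$ has a copy.
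This copy contains $u_i$. If it avoided $D_i$, its other vertices would all be
adjacent to $v_i$, and replacing $u_i$ by $v_i$ would give a copy in
$G[W_{i+1}]$.

A batch of $q$ adjacency queries can be answered in $\Oh(n+m+q)$ time: bucket
the queries by their first vertex, and mark the neighbors of that vertex while
answering its bucket. One batch of at most $2m$ queries gives all the sets
$D_i$.

To find a triangle, test all pairs $a\in D_i$, $b\in N(u_i)$, for all $i$, in a
second batch of at most $2wm$ queries.

To find a $K_4$, preprocess the adjacency matrix $M$ by Theorem~\ref{thm:mm}.
For each $i$ and $a\in D_i$, form the indicator vector $z$ of $N(u_i)\cap N(a)$,
and compute $Mz$ over the integers in $\Oh(n)$ time. The edge $u_ia$ extends to
a $K_4$ exactly when some $x$ has $z_x=1$ and $(Mz)_x>0$. In that case a scan of
$N(x)$ supplies the fourth vertex. There are at most $wn$ such tests.
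\end{proof}

\paragraph{AI Disclosure.}
This manuscript, including its proofs, was produced by an AI system.

\appendix
\section{Symmetric difference and versatility}\label{app}

\begin{proposition}
For all integers $k\ge2$ and $\ell\ge2k$, there is a graph $G$ on $k\ell$
vertices with $\sd(G)\le2$ in which all but at most $2k^2$ vertices $u$ satisfy
$|N(u)\triangle N(v)|\ge k-1$ for every $v\ne u$.
\end{proposition}

\begin{proof}
The vertex set is $[\ell]\times[k]$. It is divided into layers
$X_i:=\{i\}\times[k]$, and we set $X_i:=\emptyset$ for $i\le0$. Join each
$(i,j)$ to all of $X_{i-j}$. Then
\[
N((i,j))=X_{i-j}\cup U_i,\qquad\text{where }
U_i:=\{(i+a,a):a\in[k],\ i+a\le\ell\}.
\]
The sets $U_i$ are pairwise disjoint, and each meets every layer at most once.

Let $W$ have at least two vertices. If some layer contains two vertices of $W$,
take the first such layer. These two vertices have the same neighbors in later
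layers, and each has at most one neighbor in $W$ in earlier layers. If there is
no such layer, every vertex has at most one earlier neighbor in $W$. Then $G[W]$
is a forest, so it has two vertices of degree at most one. In both cases we have
a pair with $\sd_W\le2$.

Now let $u=(i,j)$ with $k<i\le\ell-k$, and let $v=(i',j')\ne u$. If
$i'-j'\ne i-j$, then $v$ is adjacent to at most one of the $k$ vertices of
$X_{i-j}\subseteq N(u)$. Otherwise $i'\ne i$, and $v$ is adjacent to none of the
$k$ vertices of $U_i\subseteq N(u)$.
\end{proof}

With $\ell=k^2$, only $\Oh(n^{2/3})$ vertices have a $(k-2)$-near-twin, where
$k=n^{1/3}$. The hereditary closure of these graphs therefore has bounded
symmetric difference but not bounded versatile symmetric difference. By
\cite[Appendix~A]{BDPST}, it does not have linear neighborhood complexity
either. With $\ell=3k$, at least $k^2=n/3$ rows of the adjacency matrix are at
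Hamming distance at least $k-1$ from all other rows. Every spanning tree on the
rows then has weight $\Omega(n^{3/2})$.

\begin{thebibliography}{99}\small

\bibitem{AASW} A.~Abboud, S.~Akmal, R.~Safier, N.~Wallheimer.
Lower bounds for structured OMv, APSP, and triangle detection.
arXiv:2611.39095, 2026.

\bibitem{AAL} B.~Alecu, A.~Atminas, V.~Lozin.
Graph functionality. \emph{J. Combin. Theory Ser. B}, 2021.

\bibitem{ABM} E.~Anand, J.~van den Brand, R.~McCarty.
The structural complexity of matrix-vector multiplication. 2025.

\bibitem{BL} A.~Bj\"orklund, A.~Lingas.
Fast Boolean matrix multiplication for highly clustered data. WADS 2001.

\bibitem{BDPST} \'E.~Bonnet, J.~Duron, M.~Pilipczuk, M.~Soko\l{}owski,
S.~Toru\'nczyk. Time-optimal APSP and matrix multiplication in classes of linear
neighborhood complexity. arXiv:2608.25212, 2026.

\bibitem{BDSZ} \'E.~Bonnet, J.~Duron, J.~Sylvester, V.~Zamaraev.
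Symmetric-difference (degeneracy) and signed tree models. MFCS 2024.

\bibitem{BGKM} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Moon.
Fast shortest path in graphs with sparse signed tree models and applications.
ICALP 2026; arXiv:2602.16605.

\bibitem{CMY} J.~Cardinal, R.~McCarty, Y.~Yuditsky.
Biclique decompositions from Welzl orders. arXiv:2606.09785, 2026.

\bibitem{CG} C.~Crespelle, P.~Gambette.
(Nearly-)tight bounds on the contiguity and linearity of cographs.
\emph{Theoret. Comput. Sci.}, 2014.

\bibitem{DST} P.~J.~Downey, R.~Sethi, R.~E.~Tarjan.
Variations on the common subexpression problem. \emph{J. ACM}, 1980.

\bibitem{DK} J.~Dreier, C.~Kuske.
Randomized near-linear time computation of Welzl orders on graphs with linear
neighborhood complexity. arXiv:2602.14625, 2026.

\bibitem{Haussler} D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 1995.

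\bibitem{IM} P.~Indyk, R.~Motwani.
Approximate nearest neighbors: towards removing the curse of dimensionality.
STOC 1998.

\bibitem{KMR} R.~M.~Karp, R.~E.~Miller, A.~L.~Rosenberg.
Rapid identification of repeated patterns in strings, trees and arrays.
STOC 1972.

\bibitem{KLO} L.~Kozma, J.~Lee, M.~Opler.
Fast and simple multiplication of bounded twin-width matrices.
arXiv:2602.20023, 2026.

\bibitem{NN} J.~Naor, M.~Naor.
Small-bias probability spaces: efficient constructions and applications.
\emph{SIAM J. Comput.}, 1993.

\bibitem{OpenAI} OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, github.com/openai/math, 2026.

\bibitem{Pagh} R.~Pagh.
CoveringLSH: locality-sensitive hashing without false negatives.
arXiv:1507.03225, 2015.

\bibitem{PT} R.~Paige, R.~E.~Tarjan.
Three partition refinement algorithms. \emph{SIAM J. Comput.}, 1987.

\bibitem{Sauer} N.~Sauer.
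On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 1972.

\bibitem{Seidel} R.~Seidel.
On the all-pairs-shortest-path problem in unweighted undirected graphs.
\emph{J. Comput. System Sci.}, 1995.

\bibitem{Shelah} S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages. \emph{Pacific J. Math.}, 1972.

\bibitem{Welzl} E.~Welzl.
Partition trees for triangle counting and other range searching problems.
SoCG 1988.

\end{thebibliography}
\end{document}
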